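# Optimal measurement of vector distances with lossy photon-subtracted squeezed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many copies are needed to compare two vectors that are written independently on photon-subtracted squeezed states of $M$ modes and then exposed to losses. If one reference mode is seeded with coherent light, homodyne detection of fixed quadratures gives the squared Euclidean distance within $\epsilon$ from $O[(\sqrt M/\epsilon+1/\epsilon^2)/\kappa]$ copies. The effective efficiency $\kappa$ tends to one as the squeezing grows, at any non-zero transmittivity. We prove that this rate is optimal among all adaptive and collective Gaussian measurements. For equality testing, homodyne detection also attains their exact asymptotic error probability. For unrestricted measurements, the optimal rate follows on replacing $M$ by $M(1-\mu^2)$, where $\mu$ is the purity of one lossy squeezed mode. Without the seed, the optimal Gaussian rate for the squared scalar product is $(M+1/\epsilon^2)/\kappa^2$.

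## I. Introduction

Comparing two pieces of data is a basic step in clustering, classification and verification. When the data arrive as quantum states of light, the cost of the comparison is the number of copies consumed. This number depends on the encoding, on the available detectors and on the losses along the way.

Arzani, Ferraro and Parigi [1] proposed to write a vector on $M$ squeezed modes by subtracting a single photon from a superposition of them. The superposition is programmed through a classical gate field [2], and the state can be read by homodyne detection. Their distance protocol measures just one quadrature, but the difference $y-z$ must already be present in the gate. For separately encoded vectors, their protocol returns the products $|y_kz_k|^2$ one mode at a time, and these do not determine the distance. They also found that squeezing lowers the fidelity of the code states under losses.

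Other approaches rely on photon counting. Interference followed by a parity measurement estimates $\mathrm{Tr}\,\rho\rho'$ from $O(\epsilon^{-2})$ copies in any dimension [3,4], and coherent-state fingerprints give Euclidean distances [5]. On lossy squeezed code states, however, this trace is exponentially small in $M$. Noise is known to change the scaling of fingerprinting [6] and of two-copy purity tests on qubits [7]. For separated parties, the optimal rate for overlaps in dimension $M$ is $\sqrt M/\epsilon+1/\epsilon^2$, attained with measurements in shared random bases [8]. Recent homodyne protocols [9,10] cover all energy-constrained states, with guarantees that are exponential in the number of modes.

Here we proceed in two steps. We first find the optimal Gaussian rate for the scalar product of two independent states of the code of Ref. [1], under arbitrary uniform losses. We then replace the squeezed reference mode of that work by a coherent one, and find the optimal rates for the distance. The results are collected below, up to universal constants. The parameters $\kappa$ and $\zeta=\sqrt{1-\mu^2}$ are given in Eq. (4).

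| Task | Gaussian measurements | All measurements |
|---|---|---|
| Squared scalar product, code of Ref. [1] | $(M+\epsilon^{-2})/\kappa^2$ | $\zeta^2M/\kappa^2+1/\kappa$, at fixed $\epsilon$ |
| Squared distance, seeded code | $(\sqrt M/\epsilon+\epsilon^{-2})/\kappa$ | $(\zeta\sqrt M/\epsilon+\epsilon^{-2})/\kappa$ |

Fixed homodyne detection attains both Gaussian entries. To our knowledge, neither these rates nor their dependence on losses and squeezing were known.

Several tools are borrowed. Superpositions of squeezed vacuum and its photon-subtracted version were produced in Ref. [11], and antisqueezing is a known remedy for inefficient homodyning [12]. The homodyne distance estimator is that of Chen and Qin [13]. The lower bounds use Ingster's second-moment method [14], the quantum $\chi^2$ divergence [15], and the phase-space description of Gaussian measurements [16]. The last was applied to the learning of Gaussian states in Ref. [17]. Our states can have negative Wigner functions, so sampling from those functions is not available to us. We use an exact inner-product formula instead, which treats Gaussian and unrestricted measurements together.

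Section II introduces the seeded subtraction. Section III describes the lossy states and bounds their distinguishability. Section IV derives the optimal rates, and Sec. V concludes. Appendix A evaluates an inner product of thermal states, and Appendix B analyzes two photon-counting observables.

## II. Photon subtraction with a seeded reference

Let $q_j=a_j+a_j^\dagger$ and $p_j=-i(a_j-a_j^\dagger)$, for $j=1,\dots,M$ and $M\ge2$. The unitary $S$ squeezes all modes equally, with $S^\dagger q_jS=e^sq_j$ and $s\ge0$. We write $|S\rangle=S|\mathrm{vac}\rangle$ and $|j\rangle=Sa_j^\dagger|\mathrm{vac}\rangle$, so that $a_j|S\rangle=\sinh s\,|j\rangle$. We consider the states

$$h_0|S\rangle+\sum_jh_j|j\rangle,\qquad h_0^2+\|h\|^2=1,\tag{1}$$

with real coefficients. The code of Ref. [1] has $h_0=0$. The case $s=0$ describes multi-rail states, which must be prepared by other means.

Add a reference mode $a_0$ in a coherent state $|\alpha\rangle$. A subtraction gated by the vector $(\beta,y)$ acts as

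$$\Big(\beta a_0+\sum_jy_ja_j\Big)|\alpha\rangle|S\rangle=|\alpha\rangle\Big(\alpha\beta|S\rangle+\sinh s\sum_jy_j|j\rangle\Big).$$

The reference factorizes and can be discarded. One heralding click still suffices for any $M$.

For data $y\in\mathbb R^M$ with $\|y\|\le1$, we set $\alpha\beta=(1+\sqrt{1-\|y\|^2})\sinh s$. After normalization,

$$2h_0h=y,\qquad h_0^2\ge\tfrac12.\tag{2}$$

We call this the seeded encoding of $y$. Each encoder needs only the norm of its own vector, which is fixed by the power of its gate. Complex data are split into real and imaginary parts, doubling $M$.

## III. Encoding in the presence of losses

Let every mode cross a beam splitter of transmittivity $\tau\in(0,1]$. The squeezed vacuum becomes a Gaussian state $\rho_0$, with quadrature variances

$$V_\pm=\tau e^{\pm2s}+1-\tau.\tag{3}$$

We define

$$\kappa=\frac{\tau e^{2s}}{V_+},\qquad\kappa'=\frac{\tau e^{-2s}}{V_-},\qquad\nu=\sqrt{V_+V_-},\qquad\zeta=\sqrt{1-\nu^{-2}}.\tag{4}$$

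The purity of one mode is $\mu=1/\nu$, and $\nu^2=1+4\tau(1-\tau)\sinh^2s$. Since $V_-\le1$ and $1/V_+\ge1-\kappa$, we have

$$\kappa'\le\kappa,\qquad\zeta^2\le\kappa.\tag{5}$$

We use the rescaled quadratures $x=q/\sqrt{V_+}$ and $w=p/\sqrt{V_-}$, in which the Wigner function $W_0$ of $\rho_0$ is the standard normal density. The operators $b_j=\sqrt\nu\,(x_j+iw_j)/2$ are canonical. In terms of them $\rho_0$ is thermal, with occupation $\bar n=(\nu-1)/2$ and $\bar n(\bar n+1)=\nu^2\zeta^2/4$.

Before squeezing and losses, normal ordering gives the characteristic function of the state (1) as

$$\langle e^{i(u\cdot q+v\cdot p)}\rangle=e^{-(\|u\|^2+\|v\|^2)/2}\big[1+2ih_0\,h\cdot u-(h\cdot u)^2-(h\cdot v)^2\big].$$

Squeezing and losses replace $(u,v)$ by $\sqrt\tau\,(e^su,e^{-s}v)$ and multiply by $e^{-(1-\tau)(\|u\|^2+\|v\|^2)/2}$. The lossy state $\rho_h$ therefore has the Wigner function

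$$\frac{W_h}{W_0}=1+2\sqrt\kappa\,h_0\,h\cdot x+\kappa\big[(h\cdot x)^2-\|h\|^2\big]+\kappa'\big[(h\cdot w)^2-\|h\|^2\big].\tag{6}$$

It is even in $w$, and its low moments are

$$\langle x\rangle=2\sqrt\kappa\,h_0h,\qquad\langle xx^T\rangle=I+2\kappa hh^T,\qquad\langle ww^T\rangle=I+2\kappa'hh^T.\tag{7}$$

### A. Distinguishing encoded states

A receiver holds $N$ copies of each of two lossy states and knows $s$ and $\tau$. We compare two classes of measurements on these $2N$ systems.

The class $Q$ contains all quantum measurements. The class $G$ contains those for which the probability of every event is $\int fW$, with $0\le f\le1$ and $W$ the Wigner function of the input. It includes every circuit of Gaussian ancillas, Gaussian unitaries, homodyne detectors and feed-forward, because each of these steps is a stochastic map on phase space [16].

We denote by $N_G$ and $N_Q$ the least $N$ for which some measurement in the class estimates the target within $\epsilon$, with probability at least $2/3$, on every input. Throughout, $0<\epsilon\le1/4$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants independent of $M$, $\epsilon$, $s$ and $\tau$.

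Suppose that the targets of two ensembles of inputs differ by more than $2\epsilon$. Thresholding a successful estimator then gives an event whose probabilities under the two ensembles differ by at least $1/3$. We call this difference the bias, and bound it in two ways.

First, suppose the two inputs differ in one register only, with root fidelity $F$ per copy. The bias is at most $\sqrt{1-F^{2N}}\le\sqrt{2N(1-F)}$, so success requires

$$N\ge\frac1{18(1-F)}.\tag{8}$$

Second, introduce for Hermitian operators the inner products

$$\langle X,Y\rangle_G=\int\frac{W_XW_Y}{W_0},\qquad\langle X,Y\rangle_Q=\mathrm{Tr}\big[\rho_0^{-1/2}X\rho_0^{-1/2}Y\big].$$

The second is used only when $\zeta>0$. Both extend multiplicatively to many copies. The Cauchy–Schwarz inequality gives $\int|W_X|\le\|X\|_G$. Hölder's inequality with exponents $(4,2,4)$, applied to $X=\rho_0^{1/4}R\rho_0^{1/4}$, gives $\mathrm{Tr}|X|\le\|X\|_Q$. Hence, in either class and with the corresponding norm,

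$$\text{bias}\le\tfrac12\|\rho-\rho'\|.\tag{9}$$

Positivity of the Wigner functions of the states is not needed here.

Let $\varrho(r)$ be $\rho_0$ displaced by $r\in\mathbb R^{2M}$ in the coordinates $(x,w)$. Then

$$\langle\varrho(r),\varrho(r')\rangle=e^{r\cdot r'/\theta},\qquad\theta=\begin{cases}1&\text{for }G,\\ \zeta&\text{for }Q.\end{cases}\tag{10}$$

For $G$ this is a Gaussian integral, and for $Q$ it is proved in Appendix A. In terms of directional derivatives, Eq. (6) reads

$$\rho_h=\Big[1+2\sqrt\kappa\,h_0\,\partial_{(h,0)}+\kappa\,\partial^2_{(h,0)}+\kappa'\,\partial^2_{(0,h)}\Big]\varrho(r)\Big|_{r=0}.\tag{11}$$

Differentiating Eq. (10), we obtain the exact formula

$$K(h,g)\equiv\langle\rho_h,\rho_g\rangle=1+\frac{4\kappa h_0g_0}{\theta}\,h\cdot g+\frac{2(\kappa^2+\kappa'^2)}{\theta^2}\,(h\cdot g)^2.\tag{12}$$

In particular $\langle\rho_h,\rho_0\rangle=1$. For any ensemble of code states, with $h$ and $h'$ drawn independently, it follows that

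$$\big\|\mathbb E\,\rho_h^{\otimes N}-\rho_0^{\otimes N}\big\|^2=\mathbb E\,K(h,h')^N-1.\tag{13}$$

## IV. Measuring scalar products and vector distances

### A. Scalar product of two independently encoded vectors

We begin with the code of Ref. [1]. The inputs are unit vectors $h,g\in\mathbb R^M$, with $h_0=g_0=0$. Their signs are unobservable, so the target is $(h\cdot g)^2$. We will show that

$$N_G\asymp\frac{M+\epsilon^{-2}}{\kappa^2},\tag{14}$$

$$\frac{\zeta^2M}{\kappa^2}+\frac1{\kappa\epsilon^2}\;\lesssim\;N_Q\;\lesssim\;\frac{\zeta^2M}{\kappa^2\epsilon}+\frac1{\kappa\epsilon^2}.\tag{15}$$

The upper bound in Eq. (15) is derived in Appendix B.

#### 1. Homodyne protocol

Measure every $x_j$ on each copy, and form the matrix $Y=(xx^T-I)/2\kappa$. By Eq. (7), its mean is $hh^T$. For a unit vector $e$, the density of $\xi=e\cdot x$ is the standard normal density times $1+\kappa(e\cdot h)^2(\xi^2-1)$. Thus $x$ is uniformly sub-Gaussian and $\mathbb E\,\xi^4\le15$. It follows that $\mathrm{Cov}(Yu)\le4I/\kappa^2$ for every unit vector $u$.

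Split each record into two batches of size $n$, where $\kappa^2n\ge C(M+\epsilon^{-2})$ and $C$ is a large constant. For sub-Gaussian vectors with bounded covariance, the sample second-moment matrix has expected operator-norm error $O(\sqrt{M/n}+M/n)$ (Theorem 4.7.1 of Ref. [18]). With probability $0.99$, the average of $Y$ over the first batch is therefore within $1/8$ of $hh^T$. Its top unit eigenvector $u$ then satisfies $(h\cdot u)^2\ge3/4$. The second register similarly gives a vector $v$ with $(g\cdot v)^2\ge3/4$.

Let $\bar Y$ and $\bar Y'$ be the averages over the second batches. The estimate is

$$\frac{(\bar Yu\cdot\bar Y'v)^2}{(u\cdot\bar Yu)\,(v\cdot\bar Y'v)}.\tag{16}$$

Given $u$ and $v$, the three scalar products have means $(h\cdot u)(g\cdot v)(h\cdot g)$, $(h\cdot u)^2$ and $(g\cdot v)^2$. Each has variance at most

$$\frac8{\kappa^2n}+\frac{16M}{(\kappa^2n)^2}\le\frac{24\epsilon^2}C.$$

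At these means, the ratio (16) equals $(h\cdot g)^2$. It is Lipschitz in a fixed neighborhood of them, since both means in the denominator are at least $3/4$. Chebyshev's inequality gives the upper bound in Eq. (14).

#### 2. Limits set by the dimension

Let $m=\lfloor M/2\rfloor$. Let $u$ have independent random entries $\pm1/\sqrt m$ on the first $m$ modes, and let $v$ be chosen likewise on the next $m$. The ensemble $h=g=u$ has target $1$, and the ensemble $h=u$, $g=v$ has target $0$.

By Eq. (13), the squared distances of the two averaged states from $\rho_0^{\otimes2N}$ are $\mathbb EK^{2N}-1$ and $(\mathbb EK^N)^2-1$, where $K=K(u,u')$. The second is no larger than the first. By Eq. (9) and the triangle inequality, a bias of $1/3$ requires $\mathbb EK^{2N}\ge10/9$.

On the other hand, $1\le K\le\exp[4\kappa^2(u\cdot u')^2/\theta^2]$. For $Z$ standard normal and $0\le\gamma<m/2$,

$$\mathbb E\,e^{\gamma(u\cdot u')^2}=\mathbb E\,e^{\sqrt{2\gamma}\,Z\,u\cdot u'}\le\mathbb E\,e^{\gamma Z^2/m}=(1-2\gamma/m)^{-1/2}.$$

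Taking $\gamma=8N\kappa^2/\theta^2$, we find that success requires $16N\kappa^2/(\theta^2m)\ge0.19$. Since $m\ge M/3$,

$$N\ge\frac{\theta^2M}{300\,\kappa^2}.\tag{17}$$

This proves the first term of the lower bound in both Eq. (14) and Eq. (15).

#### 3. Limits set by the precision

Fix $g$. Take $h$ and $h'$ in a common plane with $g$, at angles $\pi/4\pm\delta/2$ from it, with $\sin\delta=3\epsilon$. Their targets differ by $3\epsilon$, and $\delta\le4\epsilon$.

Choose real coordinates with $h=e_1$ and $h'$ in the plane of $e_1$ and $e_2$. Real rotations commute with the squeezing and the losses. The two states are therefore related by $e^{\pm i\delta J}$, where $J=i(b_1^\dagger b_2-b_2^\dagger b_1)$.

In $\rho_h$, mode 2 is thermal and independent of mode 1. By Eq. (7), mode 1 has occupation $\bar n+k$, where $k=\nu(\kappa+\kappa')/2$. With $n_j=b_j^\dagger b_j$, Eq. (5) gives

$$\langle J^2\rangle=\langle n_1(n_2+1)+n_2(n_1+1)\rangle=2\bar n(\bar n+1)+k\nu\le\tfrac32\nu^2\kappa.\tag{18}$$

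Uhlmann's theorem gives $F\ge|\langle e^{i\delta J}\rangle|\ge1-\delta^2\langle J^2\rangle/2$. If $\kappa\le1/2$, then $\nu^2\le2$ and $1-F\le3\kappa\delta^2/2$. If $\kappa>1/2$, the same bound follows from the fidelity $\cos\delta$ before losses. Equation (8) yields $N_Q\gtrsim1/(\kappa\epsilon^2)$, which completes the lower bound in Eq. (15).

This also completes Eq. (14) when $\kappa>1/4$. When $\kappa\le1/4$, Eq. (6) gives $W_h\ge W_0/2$ for every unit vector $h$. All the Wigner functions are then probability densities, and their classical $\chi^2$ divergence obeys

$$\chi^2(W_{h'}\|W_h)\le2\|\rho_{h'}-\rho_h\|_G^2=8(\kappa^2+\kappa'^2)\sin^2\delta\le16\kappa^2\delta^2.$$

The bias in class $G$ is at most $\frac12[(1+16\kappa^2\delta^2)^N-1]^{1/2}$. Hence $N_G\gtrsim1/(\kappa\epsilon)^2$, as required.

### B. Distance of two independently encoded vectors

The seed removes the linear cost in $M$. Let $y$ and $z$ be arbitrary vectors in the unit ball, each encoded according to Eq. (2), and let the target be $d=\|y-z\|^2$. Our main result is

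$$N_G\asymp\frac1\kappa\left(\frac{\sqrt M}\epsilon+\frac1{\epsilon^2}\right),\qquad N_Q\asymp\frac1\kappa\left(\frac{\zeta\sqrt M}\epsilon+\frac1{\epsilon^2}\right).\tag{19}$$

#### 1. Homodyne and photon-counting protocols

By Eqs. (2) and (7),

$$\langle x\rangle=\sqrt\kappa\,y,\qquad\mathrm{Cov}(x)=I-2\kappa(2h_0^2-1)hh^T\le I.\tag{20}$$

Let $x_t$ and $x_t'$ be the homodyne records of the $t$-th copies of the two states. The differences $D_t=x_t-x_t'$ are independent, with mean $\sqrt\kappa\,(y-z)$ and covariance $\Sigma\le2I$. We use the unbiased estimator

$$\hat d=\frac1{\kappa N(N-1)}\sum_{t\ne t'}D_t\cdot D_{t'}.\tag{21}$$

Writing each $D_t$ as its mean plus a fluctuation, the linear and quadratic terms are uncorrelated. Therefore

$$\mathrm{Var}\,\hat d=\frac{4(y-z)\cdot\Sigma(y-z)}{\kappa N}+\frac{2\,\mathrm{Tr}\,\Sigma^2}{\kappa^2N(N-1)}\le\frac{8d}{\kappa N}+\frac{8M}{\kappa^2N(N-1)}.\tag{22}$$

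Since $d\le4$, this is at most $\epsilon^2/3$ once $N-1\ge\kappa^{-1}\max(7\sqrt M/\epsilon,\,192/\epsilon^2)$. Chebyshev's inequality proves the upper bound on $N_G$. The two states never need to meet, and the detector settings never change.

Part of the last term in Eq. (22) is vacuum noise, which normal ordering removes. For the $t$-th pair of copies, define $c_t=(b_t-b_t')/\sqrt2$, and measure

$$\hat d_Q=\frac8{\nu\kappa N(N-1)}\sum_{t\ne t'}c_t^\dagger\cdot c_{t'}.\tag{23}$$

The sum equals $Nn_{\rm sym}-n_{\rm tot}$. Here $n_{\rm sym}$ counts the photons in the modes $N^{-1/2}\sum_tc_t$, and $n_{\rm tot}$ counts those in all the modes $c_t$. It can thus be measured by unsqueezing, interfering the copies and counting photons, as in tests on thermal states [19]. Appendix B shows that $\langle\hat d_Q\rangle=d$ and

$$\mathrm{Var}\,\hat d_Q\le\frac{8d}{\kappa N}+\frac{16(\zeta^2M+2\kappa)}{\kappa^2N(N-1)}.\tag{24}$$

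This is at most $\epsilon^2/3$ once $N-1\ge\kappa^{-1}\max(12\zeta\sqrt M/\epsilon,\,288/\epsilon^2)$, which proves the upper bound on $N_Q$.

#### 2. Limits set by the dimension

Take $z=0$. We compare $y=0$ with $y=\sqrt{3\epsilon}\,u$, where $u$ has independent random entries $\pm1/\sqrt M$. For two vectors of equal norm, Eqs. (2) and (12) give

$$K=1+\xi+c\,\xi^2,\qquad\xi=\frac{\kappa\,y\cdot y'}\theta,\qquad0\le c\le1.\tag{25}$$

The Taylor coefficients of $K^N$ in $\xi$ are bounded by those of $e^{\sqrt2N\xi}$, and all moments of $\xi$ are non-negative. Hence

$$\mathbb EK^N\le\mathbb E\,e^{\sqrt2N\xi}=\cosh^M\!\Big(\frac{3\sqrt2\,N\kappa\epsilon}{\theta M}\Big)\le\exp\Big(\frac{9N^2\kappa^2\epsilon^2}{\theta^2M}\Big).\tag{26}$$

By Eqs. (9) and (13), a bias of $1/3$ requires $\mathbb EK^N\ge13/9$. Thus $N\ge\theta\sqrt M/(5\kappa\epsilon)$, which is the first term of both lower bounds in Eq. (19).

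#### 3. Limits set by the precision

Take $z=e_1$ and $y=\pm\epsilon e_1$, so that the targets differ by $4\epsilon$. By Eq. (6), the two states of the first register are

$$\rho_\pm=\sigma\pm\tfrac12\sqrt\kappa\,\epsilon\,(x_1\rho_0+\rho_0x_1).$$

Here $\sigma$ is a mixture of $\rho_0$, with weight $h_0^2$, and the lossy basis state $|1\rangle$. In particular $\sigma\ge\rho_0/2$.

For any measurement $\{E_i\}$, the outcome probabilities are $P_i\pm\Delta_i$, with $P_i=\mathrm{Tr}\,E_i\sigma$. The Cauchy–Schwarz inequality gives

$$\Delta_i^2\le\kappa\epsilon^2\,\mathrm{Tr}(E_i\rho_0)\,\mathrm{Tr}(E_ix_1\rho_0x_1)\le2\kappa\epsilon^2P_i\,\mathrm{Tr}(E_ix_1\rho_0x_1).$$

Since $\mathrm{Tr}\,x_1\rho_0x_1=1$, we obtain

$$\sum_i\sqrt{P_i^2-\Delta_i^2}\ge1-\sum_i\frac{\Delta_i^2}{P_i}\ge1-2\kappa\epsilon^2.$$

The root fidelity is the infimum of the left side over all measurements [20]. Equation (8) then gives $N_G\ge N_Q\ge1/(36\kappa\epsilon^2)$, and the proof of Eq. (19) is complete.

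### C. Exact error probability for equality testing

Homodyne detection is optimal in class $G$ even at the level of constants. Suppose that either $y=z$ or $d\ge\epsilon$. Let $P_{\rm err}$ be the mean of the two worst-case error probabilities, minimized over $G$. Fix $s$, $\tau$ and $\epsilon$, and let $M,N\to\infty$ with $\kappa\epsilon N/\sqrt M\to\omega\in(0,\infty)$. We will show that

$$P_{\rm err}\to\Phi\big(-\omega/\sqrt{32}\big),\tag{27}$$

where $\Phi$ is the standard normal distribution function. The limit is attained by comparing $\hat d$ with $\epsilon/2$.

To see that it is attained, split the scalar products in Eq. (21) between a plane containing $y$ and $z$ and its orthogonal complement. The plane contributes a term with mean $d$, whose variance tends to zero uniformly by Eq. (22) with $M=2$. On the complement, $D_t$ is exactly Gaussian with covariance $2I$. Its contribution is distributed as

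$$\frac2{\kappa N}\left[\chi^2_{M-2}-\frac{\chi^2_{(M-2)(N-1)}}{N-1}\right],$$

with independent chi-squared variables. This tends to a centered normal variable of variance $8\epsilon^2/\omega^2$. Both worst-case errors therefore tend to at most the value (27).

For the converse, compare $y=z=0$ with $y=-z=\sqrt\epsilon\,u/2$, where $u$ is as in Sec. IV B 2. Let $\bar\rho$ be the averaged state of the $2N$ systems under the second hypothesis. Let $\bar\varrho$ be the same average with the encoding of each vector $y$ replaced by the Gaussian state $\varrho(\sqrt\kappa\,y,0)$.

Put $\xi=\kappa\,y\cdot y'$. By Eqs. (10), (11) and (25), the inner products $\langle\bar\rho,\bar\rho\rangle_G$, $\langle\bar\rho,\bar\varrho\rangle_G$ and $\langle\bar\varrho,\bar\varrho\rangle_G$ are the expectations of the $2N$-th powers of

$$1+\xi+c\,\xi^2,\qquad1+\xi+\frac{\xi^2}{4h_0^2},\qquad e^\xi,$$

respectively. The variable $2N\xi$ converges in law to $\omega Z/2$, and $N\xi^2\to0$ in probability. The argument of Eq. (26) bounds the expectations of the $4N$-th powers, which gives uniform integrability. All three inner products thus tend to $e^{\omega^2/8}$, so $\|\bar\rho-\bar\varrho\|_G\to0$.

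By Eq. (9), we may replace $\bar\rho$ by $\bar\varrho$, whose Wigner function is a probability density. Its likelihood ratio with respect to the first hypothesis is

$$L=\prod_{j=1}^Me^{-a^2/2}\cosh(aZ_j),\qquad a^2=\frac{\kappa\epsilon N}{2M},$$

where the $Z_j$ are independent standard normal variables under that hypothesis. Since $\ln\cosh t=t^2/2-t^4/12+O(t^6)$, the variable $\ln L$ tends to a normal law with mean $-\omega^2/16$ and variance $\omega^2/8$. Every test in $G$ has average error at least $\frac12\mathbb E\min(1,L)-o(1)$, and this tends to $\Phi(-\omega/\sqrt{32})$. This proves Eq. (27).

## V. Conclusions

Photon-subtracted squeezed states allow the distance between independently encoded vectors to be measured by fixed homodyne detection, with a number of copies that grows as $\sqrt M$. This matches the scaling that Ref. [8] obtains for overlaps with random bases, and it holds at every transmittivity. Taking distances to the origin also gives the norms, and hence the signed scalar product, at the same rate. The seed is responsible for the square root: on the original code, every Gaussian receiver needs a number of copies linear in $M$.

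The role of squeezing differs from what the code-state fidelity of Ref. [1] suggests. The optimal Gaussian rates depend on losses and squeezing only through $\kappa$, which increases with $s$. With $\tau=1/2$ and 10 dB of squeezing, $\kappa=10/11$. The same parameters give $\zeta\approx0.82$, so that unrestricted measurements improve on homodyne detection by at most a constant factor. More generally, the dimension-independent cost of ideal interference tests [3,4] is lost, for every possible receiver, at any fixed $s>0$ and $\tau<1$.

We have assumed ideal subtraction, real amplitudes, and equal squeezing and losses in all modes. We have counted heralded copies and claim no saving in classical processing time. One gap remains: the two sides of Eq. (15) differ by a factor $1/\epsilon$ in their first term. They agree at fixed precision. At fixed $s>0$ and $\tau<1$, the homodyne protocol closes the gap and gives $N_Q=\Theta(M+\epsilon^{-2})$, with constants depending on $s$ and $\tau$.

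## Appendix A: Inner product of displaced thermal states

Equation (10) factorizes over modes, so we treat a single mode. Write $\rho_0=(1-l^2)\,l^{2b^\dagger b}$, with $l^2=(\nu-1)/(\nu+1)>0$. Normal ordering gives, for the state displaced by an amplitude $\alpha$ of $b$,

$$\varrho_\alpha=e^{-(1-l^2)|\alpha|^2}\,e^{(1-l^2)\alpha b^\dagger}\,\rho_0\,e^{(1-l^2)\alpha^*b}.$$

Moving the powers of $\rho_0$ through the exponentials shows that $\varrho_\alpha=\rho_0^{1/4}R_\alpha\rho_0^{1/4}$, with

$$R_\alpha=\sqrt{\frac{1+l}{1-l}}\;e^{(1-l^2)|\alpha|^2/l}\;\Theta_\alpha.$$

Here $\Theta_\alpha$ is the thermal state $(1-l)\,l^{b^\dagger b}$ displaced by $(1+l)\alpha/\sqrt l$. The map $\alpha\mapsto R_\alpha$ is smooth in Hilbert–Schmidt norm, which justifies the differentiations leading to Eq. (12).

The overlap of the Gaussian Wigner functions is

$$\mathrm{Tr}\,\Theta_\alpha\Theta_{\alpha'}=\frac{1-l}{1+l}\,e^{-(1-l^2)|\alpha-\alpha'|^2/l}.$$

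Therefore $\mathrm{Tr}\,R_\alpha R_{\alpha'}=\exp[2(1-l^2)\,\mathrm{Re}(\alpha^*\alpha')/l]$. Finally, $2\,\mathrm{Re}(\alpha^*\alpha')=\nu\,r\cdot r'/2$ and $(1-l^2)/l=2/(\nu\zeta)$. The exponent is thus $r\cdot r'/\zeta$.

## Appendix B: Variances of the photon-counting observables

### 1. Distance

Let $h$ and $g$ be the coefficient vectors of the seeded encodings of $y$ and $z$. The operator $c_t$ has the real mean $\bar c=\sqrt{\nu\kappa/8}\,(y-z)$, so $\langle\hat d_Q\rangle=d$. Write $c_t=\bar c+\eta_t$.

The quadratures $(x-x')/\sqrt2$ and $(w-w')/\sqrt2$ have covariances $I+E_x$ and $I+E_w$, and no symmetrized correlation. By Eq. (20), $E_x\le0$. By Eq. (7), $E_w=\kappa'(hh^T+gg^T)$. Both matrices have trace norm at most $\kappa$. The matrices $A_{ij}=\langle\eta_i\eta_j\rangle$ and $B_{ij}=\langle\eta_i^\dagger\eta_j\rangle$ of one pair of copies are

$$A=\tfrac\nu4(E_x-E_w),\qquad B+\tfrac12I=\tfrac\nu2I+\tfrac\nu4(E_x+E_w).$$

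The fluctuating part of the sum in Eq. (23) is

$$(N-1)\sum_t\bar c\cdot(\eta_t+\eta_t^\dagger)+\sum_{t\ne t'}\eta_t^\dagger\cdot\eta_{t'}.$$

The two terms are uncorrelated because different copies are independent. The first has variance at most $N(N-1)^2\nu\|\bar c\|^2$. The second has variance $N(N-1)$ times

$$\mathrm{Tr}A^2+\mathrm{Tr}\,B(B+I)=\frac{\nu^2}4\Big[\zeta^2M+\mathrm{Tr}(E_x+E_w)+\tfrac12\mathrm{Tr}(E_x^2+E_w^2)\Big]\le\frac{\nu^2}4(\zeta^2M+2\kappa).$$

Multiplying by the squared prefactor in Eq. (23) gives Eq. (24).

### 2. Scalar product

Now let $h_0=g_0=0$. Equation (7) gives $\langle b_i^\dagger b_j\rangle=\bar n\delta_{ij}+kh_ih_j$, where $\nu\kappa/2\le k\le\nu\kappa$. The Hermitian observable

$$T=\frac1{k^2N^2}\sum_{t,t'}\sum_{i,j}\big(b_{t,i}^\dagger b_{t,j}-\bar n\delta_{ij}\big)\big(b_{t',j}'^\dagger b_{t',i}'-\bar n\delta_{ij}\big)$$

therefore has mean $(h\cdot g)^2$. Let $n_e$ be the number operator of the mode $e\cdot b$, for a real unit vector $e$. Independence of the copies gives

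$$\mathrm{Var}\,T=\frac{\mathrm{Var}\,n_g+\mathrm{Var}\,n_h'}{k^2N}+\frac{\langle\Gamma^2\rangle}{k^4N^2},\qquad\Gamma=\sum_{i,j}\delta(b_i^\dagger b_j)\,\delta(b_j'^\dagger b_i'),$$

where $\delta X=X-\langle X\rangle$.

The variance of $n_e$ is that of $\nu[(e\cdot x)^2+(e\cdot w)^2]/4$ under the Wigner function, minus $1/4$. With $\lambda=(\kappa+\kappa')(e\cdot h)^2$, Eq. (6) gives

$$\mathrm{Var}\,n_e=\tfrac14\nu^2(\zeta^2+2\lambda-\lambda^2)\le\tfrac54\nu^2\kappa.$$

Choose a real basis in which $h$ and $g$ lie in the first two modes. The other modes are then independent and thermal. By their independence and phase invariance, $\Gamma$ splits into the following uncorrelated parts.

The terms with $i,j\ge3$ contribute $(M-2)^2[\bar n(\bar n+1)]^2\le\nu^4\zeta^4M^2/16$.

For each $j\ge3$ there is a mixed part $\Lambda^\dagger b_jb_j'^\dagger+\mathrm{h.c.}$, with $\Lambda=\sum_{i\le2}b_ib_i'^\dagger$. It contributes $\bar n(\bar n+1)\langle\Lambda\Lambda^\dagger+\Lambda^\dagger\Lambda\rangle$. Both expectations equal $2\bar n(\bar n+1)+k\nu+k^2(h\cdot g)^2\le5\nu^2\kappa/2$. The mixed parts thus total at most $5\nu^4\zeta^2\kappa M/4$.

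The terms with $i,j\le2$ can be written as $\sum_{a=1}^4F_a\otimes F_a'$, using an orthonormal basis of Hermitian $2\times2$ matrices. The matrices $\langle F_aF_b\rangle$ and $\langle F_a'F_b'\rangle$ are positive, so this part contributes at most the product of their traces. Each trace is invariant under real rotations. Evaluating it with the encoded vector along $e_1$ and using Eq. (18) gives

$$\mathrm{Var}\,n_1+\mathrm{Var}\,n_2+\langle n_1(n_2+1)+n_2(n_1+1)\rangle\le3\nu^2\kappa.$$

Altogether $\langle\Gamma^2\rangle\le\nu^4(\zeta^2M/4+3\kappa)^2$, and so

$$\mathrm{Var}\,T\le\frac{10}{\kappa N}+\left(\frac{\zeta^2M+12\kappa}{\kappa^2N}\right)^2.$$

Chebyshev's inequality gives the upper bound in Eq. (15).
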